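\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\sst}{\sigma_{*}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{open}{Open problem}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\title{The slow-fast alternative for parabolic inequalities
under minimal decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a nonnegative self-adjoint operator with discrete spectrum.
Ghisi, Gobbino and Haraux showed that a nonzero solution of
$|u'+Au|\leq K(|u|^{1+p}+|A^{1/2}u|^{1+q})$ which tends to zero in
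$D(A^{1/2})$ is either slow or asymptotic to a single exponential
mode. They asked whether decay in the underlying Hilbert space is
enough.

We prove that the answer is negative exactly when $A$ is unbounded and
its distinct eigenvalues satisfy $\lambda_{k+1}/\lambda_{k}^{q}\to0$.
In that case every decay rate is realized by some autonomous equation.
More generally, we find the necessary and sufficient condition when
the right-hand side involves any power $A^{\theta}$, including the
fully nonlinear case $\theta=1$, and decay is assumed in any space
$D(A^{\sigma})$ with $\sigma\geq0$.

For reaction-diffusion systems with nonlinearity of order $1+p$ in
dimension $n\geq2$, decay in $L^{2}$ always implies the alternative if
and only if $p\leq4/n$.

\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020:}
35K58, 35K90, 35B40.
\end{abstract}

\section{Introduction}

This paper is about solutions of the evolution inequality
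\begin{equation}
 |u'(t)+Au(t)|\leq K\left(|u(t)|^{1+p}+|A^{\theta}u(t)|^{1+q}\right)
 \label{main}
\end{equation}
that tend to zero as $t\to+\infty$. Here $K$, $p$, $q$, $\theta$ are
positive numbers, and $A$ is a nonnegative self-adjoint operator with
discrete spectrum in a Hilbert space $H$. The basic example is the
Neumann problem for $u_{t}-\Delta u+|u|^{p}u=0$, whose nonzero
solutions decay either like $t^{-1/p}$ or exponentially, as shown by
Ben Arbi~\cite{BA}.

Ghisi, Gobbino and Haraux~\cite{GGH} found the abstract form of this
\emph{slow-fast alternative}. They took $\theta=1/2$ and considered
nonzero solutions of (\ref{main}) that tend to zero in $D(A^{1/2})$.
Such a solution either has norm bounded below by a multiple of
$(1+t)^{-1/p}$, or behaves like $v_{0}e^{-\lambda t}$ with
$Av_{0}=\lambda v_{0}$. For the Navier--Stokes equations the second
behavior had been established by Foias and Saut~\cite{FS}.

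Later work deals with damped second order equations~\cite{GGH2}, with
the geometry of the set of fast solutions~\cite{GGH3}, and with fast
diffusion~\cite{CMS}. For quasilinear systems with an analytic
variational structure, Choi and Hung~\cite{CH} determine the rate and
the limiting direction of solutions that decay in a Sobolev space of
high order.

It is asked in~\cite[Section~2.2]{GGH} whether decay in $H$ suffices
for the alternative. The authors add that they know of no solution
which decays in $H$ but not in $D(A^{1/2})$. To our knowledge the
question has remained open. We treat it as part of a wider problem.
\begin{enumerate}
 \renewcommand{\labelenumi}{(\arabic{enumi})}
 \item Which powers $A^{\theta}$ can be allowed in (\ref{main})?
 \item Given $A$, $\theta$ and $q$, for which $\sigma\geq0$ does decay
 in $D(A^{\sigma})$ imply the alternative?
 \item Which decay rates occur when it does not?
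\end{enumerate}

Theorem~\ref{thm:class} shows that every $\theta$ is allowed. The
conclusions of~\cite{GGH} hold for each solution that decays in $H$
and is eventually small in one critical norm. For $\theta>1/2$ the
perturbation is no longer controlled by the energy, as it is in the
classical backward uniqueness arguments~\cite{BT,Gh}. Thus we must
also exclude extinction in finite time and superexponential decay.

Theorem~\ref{thm:iff} answers the second question for every operator
and all exponents. Below the critical norm, the answer is decided by
the growth of $\lambda_{k+1}$ relative to a power of $\lambda_{k}$.
Theorem~\ref{thm:rates} addresses the third question. If the
alternative fails and $\sigma<\theta$, then $|A^{\sigma}u(t)|$ can be
any prescribed positive $C^{2}$ function tending to zero, even for an
autonomous equation with a locally Lipschitz nonlinearity. The answer
to the question of~\cite{GGH} is Corollary~\ref{cor:open}.

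The failure also occurs for partial differential equations. Solutions
of the heat equation with the Sobolev critical power,
$p=4/(n-2)$, are known to concentrate in infinite time~\cite{GK,CDM},
but that growth is outside the assumptions of~\cite{GGH}. We construct
autonomous reaction-diffusion systems, for every $n\geq2$ and $p>4/n$,
with a solution that tends to zero in $L^{2}$ and to infinity in
$H^{1}$.

Let us comment on the methods. The critical exponent is the one
familiar from well-posedness theory (see~\cite{W,MRW}). Dirichlet
quotients are used as in~\cite{BT,Gh,FS}, and our treatment of slow
solutions and of exponential profiles adapts that of~\cite{GGH}. The
main new estimate bounds the Dirichlet quotient $Q$. We split the
solution at the moving frequency $2Q(t)$, and we show that a product
of $|u|$ with a power of $Q$ decreases whenever $Q\geq1$. A different,
logarithmic, coupling of $Q$ and $|u|$ was used by Kukavica~\cite{Ku}.
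Large spectral gaps are exploited through the weighted norms of Fujita
and Kato~\cite{FK}, applied to the high frequencies only. In the
counterexamples the trajectory is built first and the nonlinearity
afterwards. This strategy appears in~\cite{PS} for blow-up in systems,
and in~\cite{EKZ} for trajectories that travel along a sequence of
Fourier modes.

Section~\ref{sec:statements} contains the definitions and the abstract
results, and Section~\ref{sec:proofs} their proofs.
Section~\ref{sec:appl} is devoted to partial differential equations.

\section{Statements}\label{sec:statements}

\subsection{Notation and the known classification}

Let $H$ be a real Hilbert space with norm $|\cdot|$. We always assume
that $A$ is self-adjoint and nonnegative, and that its spectrum is
finite or is a sequence of eigenvalues tending to $+\infty$.
Multiplicities may be infinite. The distinct positive eigenvalues are
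$\lambda_{1}<\lambda_{2}<\cdots$. We set $A^{0}:=I$ and
$|v|_{D(A^{\sigma})}^{2}:=|v|^{2}+|A^{\sigma}v|^{2}$. The
\emph{critical exponent} is
\begin{equation}
 \sst:=\max\left\{0,\ \theta-\frac{1-\theta}{q}\right\}.
\end{equation}
Note that $\sst<\theta$ if $\theta<1$, that $\sst=1$ if $\theta=1$,
and that $\sst>\theta$ if $\theta>1$.

A \emph{solution} of (\ref{main}) is a continuous function
$u:[0,+\infty)\to D(A^{\max\{\theta,\sst\}})$ such that
\begin{equation}
 u\in W^{1,2}((0,T),H)\cap L^{2}((0,T),D(A))\qquad\forall T>0,
 \label{reg}
\end{equation}
and (\ref{main}) holds almost everywhere. By (\ref{reg}), $u$ is
continuous in $D(A^{1/2})$, and $|A^{1/2}u|^{2}$ is locally absolutely
continuous with derivative $2\langle Au,u'\rangle$ (see~\cite{Br}).
For $\theta=1/2$ these are the strong solutions used in~\cite{GGH}.

A solution with $|u(t)|\to0$ will be called \emph{standard} if it is
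of one of the following three mutually exclusive types.
\begin{itemize}
 \item \emph{Null}: $u(t)=0$ for all $t\geq0$.
 \item \emph{Slow}: for some positive $M_{1}$ and $M_{2}$,
 \begin{equation}
  |u(t)|\geq\frac{M_{1}}{(1+t)^{1/p}},\qquad
  |A^{1/2}u(t)|\leq M_{2}|u(t)|^{1+p}\qquad\forall t\geq0.
  \label{slow}
 \end{equation}
 \item \emph{Fast}: for some $\lambda>0$ and $v_{0}\neq0$ with
 $Av_{0}=\lambda v_{0}$,
 \begin{equation}
  \lim_{t\to+\infty}e^{\gamma t}
  |u(t)-v_{0}e^{-\lambda t}|_{D(A^{1/2})}=0
  \label{fast}
 \end{equation}
 whenever $\gamma<\min\{\beta,(1+p)\lambda,(1+q)\lambda\}$. Here
 $\beta$ is the eigenvalue following $\lambda$, or $+\infty$ if there
 is none.
\end{itemize}
Standard solutions tend to zero in $D(A^{1/2})$, and for the nonzero
ones the quotient $|A^{1/2}u|/|u|$ is bounded. In this language,
\cite[Theorem~2.1]{GGH} reads as follows. Our proofs do not rely on it.

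\begin{thmbibl}[Ghisi, Gobbino, Haraux]\label{thm:GGH}
If $\theta=1/2$, every solution of (\ref{main}) that tends to zero in
$D(A^{1/2})$ is standard.
\end{thmbibl}

\subsection{Main results}

We first show that a decaying solution can escape the classification
only by retaining a definite amount of the critical norm.

\begin{thm}[Classification of decay rates]\label{thm:class}
Let $K$, $p$, $q$, $\theta$ be positive. There exists $\ep_{0}>0$,
depending only on $K$, $q$, $\theta$, with the following property.
A solution of (\ref{main}) with $|u(t)|\to0$ is standard provided that
either
\begin{enumerate}
 \renewcommand{\labelenumi}{(\roman{enumi})}
 \item $\displaystyle\limsup_{t\to+\infty}|A^{\sst}u(t)|<\ep_{0}$, or
 \item $\theta<1$ and
 $\displaystyle\liminf_{t\to+\infty}|A^{\sst}u(t)|<\ep_{0}$.
\end{enumerate}
\end{thm}

Condition (i) is automatic when $\sst=0$, that is, when
$\theta(1+q)\leq1$. The next result determines all the norms that can
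take the place of $D(A^{1/2})$ in Theorem~\ref{thm:GGH}.

\begin{thm}[Necessary and sufficient condition]\label{thm:iff}
Let $K$, $p$, $q$, $\theta$ be positive, and let $\sigma\geq0$. All
solutions of (\ref{main}) that tend to zero in $D(A^{\sigma})$ are
standard if and only if at least one of the following holds:
\begin{enumerate}
 \renewcommand{\labelenumi}{(\arabic{enumi})}
 \item $\sigma\geq\sst$;
 \item $A$ is bounded;
 \item $A$ is unbounded, $\theta<1$, and
 $\displaystyle\limsup_{k\to+\infty}
 \frac{\lambda_{k+1}^{1-\theta}}{\lambda_{k}^{q(\theta-\sigma)}}>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Here is the idea behind (3). To sustain the mode $\lambda_{k+1}$
against dissipation, $|A^{\theta}u|^{q}$ has to be at least of order
$\lambda_{k+1}^{1-\theta}$. Before that mode is excited, this size
must come from the lower modes. These contribute at most
$\lambda_{k}^{q(\theta-\sigma)}|A^{\sigma}u|^{q}$. Under (3) there are
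therefore infinitely many gaps that a solution which is small in
$D(A^{\sigma})$ cannot cross.
\end{rmk}

\begin{thm}[Arbitrary decay rates]\label{thm:rates}
Let $A$ be unbounded, let $q>0$, and let $0\leq\sigma<\theta$. If
$\theta<1$, assume also that
$\lambda_{k+1}^{1-\theta}/\lambda_{k}^{q(\theta-\sigma)}\to0$. Let
$\rho:[0,+\infty)\to(0,+\infty)$ be any $C^{2}$ function tending to
zero at infinity.

Then there exist a constant $L$ and a map $f:D(A^{\theta})\to H$ with
$f(0)=0$ and
\begin{equation}
 |f(v)-f(w)|\leq
 L\left(|A^{\theta}v|^{q}+|A^{\theta}w|^{q}\right)|A^{\theta}(v-w)|
 \qquad\forall v,w\in D(A^{\theta}),
\end{equation}
such that $u'+Au=f(u)$ has a global $C^{1}$ solution satisfying
$|u(t)|\leq|A^{\sigma}u(t)|=\rho(t)$ for all $t\geq0$, and
\begin{equation}
 \lim_{t\to+\infty}|A^{\theta}u(t)|=
 \lim_{t\to+\infty}\frac{|A^{1/2}u(t)|}{|u(t)|}=+\infty.
 \label{blow}
\end{equation}
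On each bounded time interval, $u$ takes its values in the span of
finitely many eigenvectors.
\end{thm}

Now take $\theta=1/2$ and $\sigma=0$. If $q\leq1$ then $\sst=0$. If
$q>1$ then $\sst=(q-1)/(2q)$, and
$|A^{\sst}v|^{q}\leq|A^{1/2}v|^{q-1}|v|$ by interpolation. The three
theorems thus give the following.

\begin{cor}[Decay in $H$]\label{cor:open}
Let $\theta=1/2$. A solution of (\ref{main}) with $|u(t)|\to0$ is
either standard, or else $q>1$ and
\begin{equation}
 \liminf_{t\to+\infty}|A^{1/2}u(t)|^{q-1}|u(t)|\geq\ep_{0}^{q},
 \label{conc}
\end{equation}
so that $|A^{1/2}u(t)|\to+\infty$. Solutions of the second kind exist
if and only if $A$ is unbounded and
$\lambda_{k+1}/\lambda_{k}^{q}\to0$.
\end{cor}

\begin{rmk}
If $A$ is unbounded and $\lambda_{k+1}/\lambda_{k}$ is bounded, as
happens under Weyl's law, decay in $H$ suffices exactly for $q\leq1$.
If $\lambda_{k}=2^{r^{k}}$ with $r>1$, it suffices exactly for
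$q\leq r$. For every $A$ and $q$, it suffices when $|A^{1/2}u|$ is
bounded along one sequence of times tending to infinity.
\end{rmk}

\section{Proofs}\label{sec:proofs}

We write $g:=u'+Au$, and we denote by $P_{\Lambda}$ the spectral
projection of $A$ on $[\Lambda,+\infty)$. The letters $C$ and $c$
stand for positive constants, independent of time, that may change
from line to line. Differential inequalities are meant almost
everywhere.

\subsection{An estimate for linear equations}

The following is a version of \cite[Lemmas~3.3 and~3.4]{GGH} in which
the forcing term decays only in an integral sense.

\begin{lemma}\label{lemma:lin}
Let $u$ satisfy (\ref{reg}), let $\delta>0$, and assume that
$e^{\gamma t}g\in L^{2}((0,+\infty),H)$ for all $\gamma<\delta$. Then
there are vectors $v_{\mu}\in\ker(A-\mu)$, one for each eigenvalue
$\mu<\delta$, such that
$$\lim_{t\to+\infty}e^{\gamma t}\Big|u(t)-\sum_{\mu<\delta}
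v_{\mu}e^{-\mu t}\Big|_{D(A^{1/2})}=0\qquad\forall\gamma<\delta.$$
\end{lemma}

\begin{proof}
It suffices to prove boundedness for all $\gamma<\delta$ close to
$\delta$. So let $\gamma$ be positive and larger than the finitely
many eigenvalues $\mu<\delta$. The component of $u$ in $\ker(A-\mu)$
has the form
$$v_{\mu}e^{-\mu t}-\int_{t}^{+\infty}e^{\mu(s-t)}g_{\mu}(s)\,ds,$$
where $g_{\mu}$ is the corresponding component of $g$. The integral is
$O(e^{-\gamma t})$ by the Cauchy--Schwarz inequality. For
$w:=P_{\delta}u$ and $E:=|A^{1/2}w|^{2}\geq\delta|w|^{2}$, Young's
inequality gives
$$E'=-2|Aw|^{2}+2\langle Aw,g\rangle\leq
-\frac{2\gamma}{\delta}|Aw|^{2}+C|g|^{2}\leq-2\gamma E+C|g|^{2}.$$
Hence $e^{2\gamma t}E$ is bounded.
\end{proof}

\subsection{Dirichlet quotients}

Put $s:=\theta-(1-\theta)/q$, so that $(1+q)\theta=qs+1$. H\"older's
inequality in the spectral decomposition gives
$|A^{\theta}v|^{1+q}\leq|A^{s}v|^{q}|Av|$ for $v\perp\ker A$. Negative
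powers of $A$ are bounded on $(\ker A)^{\perp}$, and therefore
\begin{equation}
 |A^{\theta}v|^{1+q}\leq c_{0}|A^{\sst}v|^{q}|Av|
 \qquad\forall v\in D(A)\cap D(A^{\sst}),
 \label{interp}
\end{equation}
with $c_{0}=1$ if $\sst>0$. Let $\eta:=1/(10(1+\sst))$. We say that a
solution is \emph{small} on an interval if on that interval
\begin{equation}
 K|u|^{p}\leq\eta,\qquad 2^{1+q}Kc_{0}|A^{\sst}u|^{q}\leq\eta.
 \label{small}
\end{equation}
Assume this, and apply (\ref{interp}) separately to $u-P_{\Lambda}u$
and to $P_{\Lambda}u$. Since
$(a+b)^{1+q}\leq2^{q}(a^{1+q}+b^{1+q})$, we obtain
\begin{equation}
 |g|\leq K|u|^{1+p}+2^{q}Kc_{0}\Lambda^{1+q\sst}|u|^{1+q}
 +\frac{\eta}{2}|AP_{\Lambda}u|\qquad\forall\Lambda\geq0.
 \label{split}
\end{equation}

Where $u\neq0$ we define
$$Q:=\frac{|A^{1/2}u|^{2}}{|u|^{2}},\qquad
V:=\frac{|Au-Qu|}{|u|},\qquad G:=\frac{|g|}{|u|}.$$
Then $|Au|^{2}=(Q^{2}+V^{2})|u|^{2}$, and differentiation yields
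\begin{equation}
 Q'=-2V^{2}+2\frac{\langle Au-Qu,g\rangle}{|u|^{2}}\leq-V^{2}+G^{2},
 \qquad\big|(\log|u|)'+Q\big|\leq G.
 \label{deriv}
\end{equation}

We use (\ref{split}) with $\Lambda=0$ and with $\Lambda=2Q(t)$. In the
second case $|AP_{2Q}u|\leq2|Au-Qu|$, because $\mu\leq2(\mu-Q)$ for
$\mu\geq2Q$. The two choices give
\begin{align}
 G&\leq K|u|^{p}+\eta(Q+V),\label{G1}\\
 G&\leq K|u|^{p}+CQ^{1+q\sst}|u|^{q}+\eta V.\label{G2}
\end{align}
In particular, by (\ref{deriv}) and (\ref{G2}),
\begin{equation}
 Q'\leq-\frac12V^{2}+C\left(|u|^{2p}+Q^{2+2q\sst}|u|^{2q}\right).
 \label{Q2}
\end{equation}

\begin{lemma}[Boundedness of the quotient]\label{lemma:Q}
Let $u$ be a solution that is small and never vanishes on $[T,S)$,
where $S\leq+\infty$. Then $Q$ is bounded on $[T,S)$. If $S$ is
finite, then $u(S)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $Q(t)>1$, and let $a\in[T,t]$ be minimal such that
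$Q\geq1$ on $[a,t]$. Then $Q(a)\leq\max\{1,Q(T)\}$. On $[a,t]$,
(\ref{small}) and (\ref{G1}) give $G\leq2\eta Q+\eta V$. From
(\ref{deriv}) we get
$$(\log Q)'\leq-\frac{V^{2}}{2Q}+8\eta^{2}Q,\qquad
(\log|u|)'\leq\frac{V^{2}}{2Q}
-\Big(1-2\eta-\frac{\eta^{2}}{2}\Big)Q.$$
Set $W:=Q^{1+\sst}|u|$. Since
$2\eta+\eta^{2}/2+8(1+\sst)\eta^{2}\leq1/2$, these inequalities imply
$W'\leq-QW/2$. Consequently
$$\int_{a}^{t}QW^{r}\,ds\leq\frac{2}{r}W(a)^{r}\qquad\forall r>0.$$
On the other hand, (\ref{Q2}) and $Q\geq1$ give
$(\log Q)'\leq CQ(W^{2p}+W^{2q})$. Thus
$$\log Q(t)\leq\log Q(a)+C\left(W(a)^{2p}+W(a)^{2q}\right).$$
Both $Q(a)$ and $|u(a)|$ are bounded independently of $t$, so $Q$ is
bounded.

Let $S$ be finite. Integrating (\ref{Q2}) we find $V\in L^{2}(T,S)$,
and then $G\in L^{2}(T,S)$ by (\ref{G1}). By (\ref{deriv}), $\log|u|$
is bounded on $[T,S)$.
\end{proof}

\begin{lemma}[Forward and backward uniqueness]\label{lemma:zero}
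A solution that vanishes at one time vanishes identically.
\end{lemma}

\begin{proof}
By continuity in $D(A^{\sst})$, the solution is small near each of its
zeros. By Lemma~\ref{lemma:Q}, its first zero must be $t=0$. Near any
zero, (\ref{split}) with $\Lambda=0$ gives $|g|\leq\eta(|u|+|Au|)$.
There $z:=|u|^{2}+|A^{1/2}u|^{2}$ satisfies
$$z'\leq-2|Au|^{2}+2\eta(|u|+|Au|)^{2}\leq z.$$
So the closed set of zeros contains $0$ and a right neighborhood of
each of its points. It is therefore $[0,+\infty)$.
\end{proof}

\subsection{A barrier at high frequencies}

In the next lemma it is essential that $\ep_{1}$ does not depend on
$\Lambda$.

\begin{lemma}\label{lemma:barrier}
Let $\theta<1$ and $\sst>0$, and set $\kappa:=(1-\theta)/q$. There
exists $\ep_{1}>0$, depending only on $K$, $q$, $\theta$, with the
following property. Let $u$ be a solution with $|u(t)|\to0$. Assume
that for some $\Lambda\geq1$ and $T\geq0$ we have
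$|A^{\sst}P_{\Lambda}u(T)|\leq\ep_{1}$ and
$$|u(t)|^{1+p}\leq\ep_{1}^{1+q},\qquad
|A^{\theta}(I-P_{\Lambda})u(t)|\leq\ep_{1}\Lambda^{\kappa}
\qquad\forall t\geq T.$$
Then $|A^{\sst}u(t)|\to0$.
\end{lemma}

\begin{proof}
We may take $T=0$. Put $w:=P_{\Lambda}u$ and
$$\varphi(t):=t^{-\kappa}+\Lambda^{\kappa},\qquad
X(t):=\sup_{0<s\leq t}\frac{|A^{\theta}w(s)|}{\varphi(s)}.$$
The function $X$ is continuous and nondecreasing, and $X(0^{+})=0$.
Since $\varphi\geq\Lambda^{\kappa}\geq1$, the assumptions give
$|g(s)|\leq2K(\ep_{1}+X(t))^{1+q}\varphi(s)^{1+q}$ for $s\leq t$.

We have $\kappa=\theta-\sst\in(0,1)$. The spectral theorem gives
$$\|A^{\kappa}e^{-tA}\|\leq t^{-\kappa},\qquad
\|A^{\theta}e^{-tA}P_{\Lambda}\|\leq2t^{-\theta}e^{-\Lambda t/2}.$$
Moreover $\kappa(1+q)=\kappa+1-\theta=1-\sst<1$, so that
$$\int_{0}^{t}\frac{e^{-\Lambda(t-s)/2}}{(t-s)^{\theta}}
\varphi(s)^{1+q}\,ds\leq
C\left(t^{1-\theta-\kappa(1+q)}+\Lambda^{\kappa(1+q)+\theta-1}\right)
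=C\varphi(t),$$
where $C$ depends only on $q$ and $\theta$. Duhamel's formula for $w$
now yields
$$X(t)\leq\ep_{1}+C_{1}(\ep_{1}+X(t))^{1+q},
\qquad C_{1}=C_{1}(K,q,\theta).$$
Choose $\ep_{1}$ with $C_{1}(3\ep_{1})^{1+q}<\ep_{1}$. Then $X$ never
takes the value $2\ep_{1}$, and so $X<2\ep_{1}$. It follows that
$|A^{\theta}u|$ is bounded. As $|u(t)|\to0$ and $\sst<\theta$, we
conclude by interpolation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

We first reduce to a small solution with bounded Dirichlet quotient.
The size of the quotient, compared with the first positive eigenvalue,
then separates slow solutions from fast ones.

Choose $\ep_{0}$ so that $2^{1+q}K\ep_{0}^{q}\leq\eta$. If $\theta<1$
and $\sst>0$, require also $\ep_{0}\leq\ep_{1}$. In that case (ii)
implies (i), by Lemma~\ref{lemma:barrier} with $\Lambda=1$ and a
suitable large $T$. So in all cases $u$ is small for large $t$; when
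$\sst=0$ this follows directly from $|u(t)|\to0$.

Assume that $u$ is not null. By Lemmas~\ref{lemma:zero}
and~\ref{lemma:Q}, it never vanishes and $Q$ is bounded. For large $t$,
(\ref{G2}) and (\ref{Q2}) become
\begin{equation}
 G\leq C\left(|u|^{p}+Q|u|^{q}\right)+V,\qquad
 Q'\leq-\frac12V^{2}+C|u|^{2p}+CQ|u|^{2q}.
 \label{Q3}
\end{equation}
Let $\nu:=\lambda_{1}$, or $\nu:=1$ if $A=0$. From
$|Au|^{2}\geq\nu|A^{1/2}u|^{2}$ we get
\begin{equation}
 V^{2}\geq Q(\nu-Q).
 \label{gap}
\end{equation}

\subsubsection*{Slow solutions}

Suppose that $Q\leq\nu/2$ along a sequence of times tending to
infinity. For large $t$, (\ref{Q3}) and (\ref{gap}) show that $Q'<0$
wherever $\nu/2\leq Q\leq3\nu/4$. Hence eventually $Q\leq\nu/2$, and
so $V^{2}\geq\nu Q/2$. The last term in (\ref{Q3}) can then be
absorbed:
$$Q'\leq-\frac14V^{2}+C|u|^{2p}\leq-\frac{\nu}{8}Q+C|u|^{2p}.$$
In particular $Q\to0$.

Consider the generalized quotient $Y:=Q/|u|^{2p}$ of~\cite{GGH}. By
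(\ref{deriv}) and (\ref{Q3}),
$$|u|^{2p}Y'\leq Q'+2pQ(Q+G)\leq
-\frac14V^{2}+C|u|^{2p}+2pQV+o(1)Q.$$
The last two terms are $o(1)V^{2}$, because $Q\leq2V^{2}/\nu$ and
$Q\to0$. Thus, on some half-line $[T,+\infty)$,
\begin{equation}
 Y'\leq-\frac{V^{2}}{8|u|^{2p}}+C\leq-\frac{\nu}{16}Y+C.
 \label{Y}
\end{equation}
So $Y$ is bounded, which is the second estimate in (\ref{slow}).
Integrating the first inequality in (\ref{Y}) gives
$\int_{T}^{t}V^{2}|u|^{-2p}\,ds\leq C(1+t)$. Finally, using
$Q\leq C|u|^{2p}$ and (\ref{Q3}),
$$\left(|u|^{-p}\right)'\leq p\,\frac{Q+G}{|u|^{p}}\leq
C\Big(1+\frac{V^{2}}{|u|^{2p}}\Big).$$
Therefore $|u(t)|^{-p}\leq C(1+t)$. Both estimates extend to $[0,T]$
by continuity, and $u$ is slow.

\subsubsection*{Fast solutions}

In the remaining case $Q\geq\nu/2$ on some half-line $[T,+\infty)$,
on which we may assume that $u$ is small. Integrating the second
inequality in (\ref{Q3}) gives $\int_{T}^{t}V^{2}\,ds=o(t)$. The first
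one then gives $\int_{T}^{t}G\,ds=o(t)$. By (\ref{deriv}) we have
$\log|u(t)|=-\int_{T}^{t}Q\,ds+o(t)$, so that
$$\lambda:=\sup\{\gamma:\ e^{\gamma t}|u(t)|\to0\}$$
is positive and finite.

Let $\delta:=(1+\min\{p,q\})\lambda$, $w:=P_{8\delta}u$ and
$E:=|A^{1/2}w|^{2}$. By (\ref{split}),
$$|g|\leq h+\frac12|Aw|,\qquad h:=C\left(|u|^{1+p}+|u|^{1+q}\right).$$
Fix $\gamma\in(0,\delta)$. Then $e^{\gamma t}h$ is square integrable.
Since $E'\leq-|Aw|^{2}+|g|^{2}$ and $2\gamma E\leq|Aw|^{2}/4$, we have
$$\left(e^{2\gamma t}E\right)'\leq
e^{2\gamma t}\Big(-\frac14|Aw|^{2}+2h^{2}\Big).$$
Hence $e^{\gamma t}Aw$ is square integrable, and so is
$e^{\gamma t}g$.

We can now apply Lemma~\ref{lemma:lin}. The vectors $v_{\mu}$ are not
all zero, since otherwise $\lambda\geq\delta$. By the definition of
$\lambda$, the least $\mu$ with $v_{\mu}\neq0$ equals $\lambda$. All
the other nonzero terms have $\mu\geq\beta$, and (\ref{fast})
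follows.\qed

\subsection{Proof of Theorem~\ref{thm:iff}}

\step{Sufficiency}
Let $u$ tend to zero in $D(A^{\sigma})$. By Theorem~\ref{thm:class} it
is enough to show that $|A^{\sst}u(t)|\to0$. This is clear under (1)
or (2), so assume (3) and $\sigma<\sst$. With $\kappa$ as in
Lemma~\ref{lemma:barrier}, there is a constant $M$ such that
$\lambda_{k}^{\theta-\sigma}\leq M\lambda_{k+1}^{\kappa}$ for
infinitely many $k$.

First choose $T$ so that $|u(t)|^{1+p}\leq\ep_{1}^{1+q}$ and
$M|A^{\sigma}u(t)|\leq\ep_{1}$ for $t\geq T$. Then choose one of those
indices $k$ so large that $\Lambda:=\lambda_{k+1}\geq1$ and
$|A^{\sst}P_{\Lambda}u(T)|\leq\ep_{1}$. For $t\geq T$,
$$|A^{\theta}(I-P_{\Lambda})u(t)|\leq
\lambda_{k}^{\theta-\sigma}|A^{\sigma}u(t)|\leq\ep_{1}\Lambda^{\kappa},$$
and Lemma~\ref{lemma:barrier} applies.

\step{Necessity}
Assume that (1), (2) and (3) all fail. It suffices to find a
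nonstandard $u$ that tends to zero in $D(A^{\sigma})$ and satisfies
$|g|\leq C|A^{\theta}u|^{1+q}$ for some $C$. Indeed, a large multiple
of $u$ then solves (\ref{main}) with the given $K$. If
$\sigma<\theta$, such a function is provided by
Theorem~\ref{thm:rates}, which is proved independently below.

It remains to treat $\theta\leq\sigma<\sst$, which forces $\theta>1$.
Fix $r\in(\sigma,\sst)$ and increasing eigenvalues $\mu_{k}\geq2^{k}$,
$k\geq1$, with unit eigenvectors $e_{k}$. Set $t_{1}:=0$ and
$t_{k+1}:=t_{k}+\mu_{k}$. Define
$u(t):=\sum_{k}\mu_{k}^{-r}x_{k}(t)e_{k}$, where
$$x_{k}(t):=\begin{cases}
\max\{0,\,t-t_{k}+1\}&\text{if }t\leq t_{k},\\
1&\text{if }t_{k}\leq t\leq t_{k+1},\\
e^{-\mu_{k}(t-t_{k+1})}&\text{if }t\geq t_{k+1}.
\end{cases}$$
The sum is finite on bounded intervals. It tends to zero in
$D(A^{\sigma})$ by dominated convergence. On $(t_{k},t_{k+1})$ only
the modes $k$ and $k+1$ contribute to $g$. Since $r>1$ and
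$(\theta-r)(1+q)=1-r+q(\sst-r)$, on that interval
$$|g|\leq3\mu_{k}^{1-r}\leq3\mu_{k}^{(\theta-r)(1+q)}
\leq3|A^{\theta}u|^{1+q}.$$
This solution is not slow, because $Q\geq\mu_{1}$. It is neither null
nor fast, because $|u(t_{k+1})|\geq\mu_{k}^{-r}\geq t_{k+1}^{-r}$.\qed

\subsection{Proof of Theorem~\ref{thm:rates}}

We let $A^{\sigma}u/\rho$ run along a fixed curve of unit vectors that
visits higher and higher modes. The nonlinearity is then recovered
from the trajectory. For this we use the Kirszbraun--Valentine
theorem~\cite{V}: a Lipschitz map from a subset of a Hilbert space into
a Hilbert space has a Lipschitz extension to the whole space.

\begin{lemma}[Extension]\label{lemma:ext}
Let $q>0$, and let $x$ and $g$ be maps from a set $Z$ into a real
Hilbert space $X$. Assume that for all $z,z'\in Z$
\begin{equation}
 \begin{gathered}
 |g(z)|\leq C|x(z)|^{1+q},\\
 |g(z)-g(z')|\leq C\left(|x(z)|^{q}+|x(z')|^{q}\right)|x(z)-x(z')|.
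 \end{gathered}
 \label{ext}
\end{equation}
Then $g=F\circ x$ for a map $F:X\to X$ such that $F(0)=0$ and, for
some $L$,
$$|F(v)-F(w)|\leq L(|v|^{q}+|w|^{q})|v-w|\qquad\forall v,w\in X.$$
\end{lemma}

\begin{proof}
Let $\Psi(v):=|v|^{q}v$. We have
$$2\langle\Psi(v)-\Psi(w),v-w\rangle=(|v|^{q}+|w|^{q})|v-w|^{2}
+(|v|^{q}-|w|^{q})(|v|^{2}-|w|^{2}).$$
This identity and the mean value inequality show that
$|\Psi(v)-\Psi(w)|$ lies between $1/2$ and $1+q$ times
$(|v|^{q}+|w|^{q})|v-w|$. Hence the assignments $0\mapsto0$ and
$\Psi(x(z))\mapsto g(z)$ give a well-defined Lipschitz map. Extend it
to $X$ and compose with $\Psi$.
\end{proof}

\step{The modes}
Put $a:=\max\{1-\theta,0\}$ and $b:=\theta-\sigma>0$. In all cases
$\lambda_{k+1}^{a}/\lambda_{k}^{qb}\to0$. Let $\mu_{0}\geq1$ be an
eigenvalue, and let $\mu_{j+1}$ be the least eigenvalue not smaller
than $2\mu_{j}$. If $\mu_{j+1}=\lambda_{k+1}$, then
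$\lambda_{k}<2\mu_{j}$. Therefore
\begin{equation}
 \mu_{j}\geq2^{j},\qquad\mu_{j+1}^{a}/\mu_{j}^{qb}\to0.
 \label{mu}
\end{equation}
Let $e_{j}$ be corresponding unit eigenvectors.

\step{The curve}
For $s=k+r$, with $k\geq1$ an integer and $r\in[0,1)$, consider the
quadratic spline
$$B(s):=\frac{(1-r)^{2}}{2}e_{k-1}+\Big(\frac12+r-r^{2}\Big)e_{k}
+\frac{r^{2}}{2}e_{k+1},$$
and set $\zeta:=B/|B|$. The coefficients of $B$ are nonnegative with
sum $1$, and $1/2\leq|B|\leq1$. Thus $\zeta$ is of class $C^{1}$, its
derivative is bounded and Lipschitz, and
$\langle\zeta(s),e_{k}\rangle\geq1/2$. Moreover
\begin{equation}
 |\zeta(s_{1})-\zeta(s_{2})|\geq c\min\{|s_{1}-s_{2}|,1\}.
 \label{bilip}
\end{equation}
Indeed, the two vectors are orthogonal if $|s_{1}-s_{2}|\geq3$.
Otherwise a shift of indices reduces us to $s_{1},s_{2}\in[1,5]$.
There the coordinates $\zeta_{j}$ of $\zeta(s)$ satisfy
$$s=\frac12+\frac{\sum j\zeta_{j}}{\sum\zeta_{j}},\qquad
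\sum\zeta_{j}\geq1,$$
so $s$ is a Lipschitz function of $\zeta(s)$.

\step{The speed}
By (\ref{mu}) there is a continuous nondecreasing function $\phi\geq1$
such that $\phi\geq\rho+\rho^{-1}+|\rho'|+|\rho''|$ and
\begin{equation}
 \mu_{k+1}^{a}\leq\big(\rho(t)\mu_{k}^{b}/2\big)^{q}
 \qquad\text{whenever }k\geq\phi(t)-1.
 \label{phi}
\end{equation}
Define
$$\ell(t):=\int_{t}^{+\infty}\frac{(\tau-t)e^{-\tau}}{\phi(\tau)}\,d\tau,
\qquad s(t):=t+\frac{1}{\ell(t)}.$$
Then $0<\ell\leq1/\phi$, $-1\leq\ell'\leq0$ and $0\leq\ell''\leq1$.
It follows that
\begin{equation}
 s\geq\phi,\qquad1\leq s'\leq2s^{2},\qquad|s''|\leq3s^{3}.
 \label{speed}
\end{equation}

\step{The solution}
Set
$$y(t):=\rho(t)\zeta(s(t)),\qquad u:=A^{-\sigma}y,\qquad
x:=A^{\theta}u,$$
where the powers of $A$ act on the span of the vectors $e_{j}$. Then
$|u|\leq|A^{\sigma}u|=\rho$. Let $k$ be the integer part of $s(t)$. We
have $Q(t)\geq\mu_{k-1}$ and
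$$|x(t)|\geq\frac12\rho(t)\mu_{k}^{b}\geq\frac{2^{b(s(t)-1)}}{2s(t)}.$$
This proves (\ref{blow}). Together with (\ref{phi}), it also gives
\begin{equation}
 \mu_{k+1}^{a}\leq|x(t)|^{q},\qquad s(t)^{6}\leq C|x(t)|^{q}.
 \label{dom}
\end{equation}

\step{The nonlinearity}
We check (\ref{ext}) for the two terms of $g=u'+Au$. Let
$0\leq\tau\leq t$. Both $u(t)$ and $u(\tau)$ lie in the span of
$e_{0},\ldots,e_{k+1}$, where $A^{1-\theta}$ has norm at most
$\mu_{k+1}^{a}$. By (\ref{dom}),
$$|Au(t)|\leq|x(t)|^{1+q},\qquad
|Au(t)-Au(\tau)|\leq|x(t)|^{q}|x(t)-x(\tau)|.$$
By (\ref{speed}) we have $|y'|\leq Cs^{3}$ and $|y''|\leq Cs^{5}$, so
$$|u'(t)|\leq Cs(t)^{3},\qquad
|u'(t)-u'(\tau)|\leq Cs(t)^{5}\min\{t-\tau,1\}.$$
In the other direction, $|x(t)|\geq\rho(t)\geq1/s(t)$. By
(\ref{bilip}) and $s'\geq1$,
\begin{align*}
 |x(t)-x(\tau)|\geq|y(t)-y(\tau)|
 &\geq\sqrt{\rho(t)\rho(\tau)}\,|\zeta(s(t))-\zeta(s(\tau))|\\
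 &\geq\frac{c}{s(t)}\min\{t-\tau,1\}.
\end{align*}
The second inequality in (\ref{dom}) now gives (\ref{ext}) for $u'$.
We take $F$ from Lemma~\ref{lemma:ext} and set
$f(v):=F(A^{\theta}v)$.\qed

\begin{rmk}
Let $\sst>0$ and $\lambda_{k}=2^{k}$, and build $\zeta$ on consecutive
eigenvalues. For $u(t):=A^{-\sst}\zeta(t+1)$, both $|u'|+|Au|$ and
$|A^{\theta}u|^{1+q}$ are comparable to $2^{(1-\sst)t}$. A large
multiple of $u$ is therefore a nonstandard solution that decays in $H$
and has $|A^{\sst}u|$ constant. So smallness cannot be replaced by
boundedness in Theorem~\ref{thm:class}. For $\theta=1/2$ the product
in (\ref{conc}) stays bounded along this solution, which shows that
the exponent there is optimal.
\end{rmk}

\section{Applications}\label{sec:appl}

Let $\Omega\subseteq\re^{n}$ be a bounded domain with smooth boundary.
We take $H:=L^{2}(\Omega,\re^{m})$ and $A:=-\Delta$, with homogeneous
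Dirichlet or Neumann conditions. In this section $|\cdot|$ is the
Euclidean norm.

The case $\theta=1$ covers perturbations of the principal part. For
instance, let $n\leq3$ and consider the pointwise inequality
$$|u_{t}-\Delta u|\leq C|u|^{p}
\left(|u|+|\nabla u|+|\nabla^{2}u|\right).$$
Since $D(A)\subseteq H^{2}\subseteq L^{\infty}$, it implies
(\ref{main}) with $\theta=1$ and $q=p$. So every solution that tends
to zero in $H^{2}$ is standard. This applies to quasilinear equations
in non-divergence form whose coefficients are only measurable in
$(x,t)$.

Our main application is the reaction-diffusion system
\begin{equation}
 u_{t}-\Delta u+\psi(u)=0,
 \label{rd}
\end{equation}
where $\psi:\re^{m}\to\re^{m}$ satisfies
\begin{equation}
 \psi(0)=0,\qquad
 |\psi(\xi)-\psi(\xi')|\leq L\left(|\xi|^{p}+|\xi'|^{p}\right)|\xi-\xi'|.
 \label{psi}
\end{equation}
For $\theta:=np/(4+4p)$ we have
$D(A^{\theta})\subseteq H^{2\theta}\subseteq L^{2+2p}$. Hence
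(\ref{main}) holds with $q=p$, and $\sst=\max\{0,n/4-1/p\}$. Solutions
are meant in the sense of Section~\ref{sec:statements}.

\begin{thm}[Reaction-diffusion systems]\label{thm:rd}
The following statements hold for both boundary conditions.
\begin{enumerate}
 \renewcommand{\labelenumi}{(\arabic{enumi})}
 \item \emph{(Classification)} For all $n$, $m$, $p$ and all $\psi$
 satisfying (\ref{psi}), every solution of (\ref{rd}) that tends to
 zero in $D(A^{\sst})$ is standard. In particular, decay in $L^{2}$
 suffices if $p\leq4/n$.
 \item \emph{(Optimality)} Let $n\geq2$, $p>4/n$ and $m=(n+1)^{2}$.
 Let $\gamma>0$ be any number that is not an eigenvalue of $A$. Then
 there exist $\psi$ satisfying (\ref{psi}) and a solution
 $u\in C^{\infty}(\overline{\Omega}\times[0,+\infty),\re^{m})$ of
 (\ref{rd}) such that
 $$\lim_{t\to+\infty}\frac{\log\|u(t)\|_{L^{2}}}{t}=-\gamma,\qquad
 \lim_{t\to+\infty}\|\nabla u(t)\|_{L^{2}}=+\infty.$$
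\end{enumerate}
\end{thm}

Statement (1) is immediate from Theorem~\ref{thm:class}, and agrees
with the classical smoothing theory in Lebesgue spaces~\cite{W}. As
for statement (2), note that $H^{1}\subseteq L^{2+2p}$ if $n=2$, or if
$n=3$ and $p\leq2$. In those cases the example satisfies (\ref{main})
with $\theta=1/2$, so it belongs to the setting of
Theorem~\ref{thm:GGH}.

\subsection*{Proof of statement (2)}

The solution is a shrinking bubble. Outside the bubble it solves the
heat equation exactly. Inside, its value determines both position and
time, and this allows us to write $u_{t}-\Delta u$ as a function of
$u$.

We may assume that $0\in\Omega$. Take $\alpha$ with
$\max\{2/p,n/2-1\}<\alpha<n/2$, and set
$$\omega:=\frac{\gamma}{n/2-\alpha},\qquad d_{1}:=n-1,\qquad d_{2}:=n,
\qquad\mu_{i}:=\omega(d_{i}-\alpha)>0.$$
As a function of $\alpha$, each $\mu_{i}$ is either strictly monotone
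or identically $\gamma$. So we can choose $\alpha$ in such a way that
neither $\mu_{1}$ nor $\mu_{2}$ is an eigenvalue.

\step{Singular profiles}
Let $h_{1}(x):=x/|x|^{n}$ and $h_{2}:=\nabla h_{1}$. These functions
are homogeneous of degrees $-d_{1}$ and $-d_{2}$, and
$|h_{2}(x)|=\sqrt{n(n-1)}\,|x|^{-n}$. We claim that there are smooth
functions $\Phi_{i}$ on $\overline{\Omega}\setminus\{0\}$ that satisfy
the boundary condition, the equation
$-\Delta\Phi_{i}=\mu_{i}\Phi_{i}$, and
\begin{equation}
 |\nabla^{j}(\Phi_{i}-h_{i})(x)|\leq C_{j}|x|^{1-d_{i}-j}
 \qquad\forall j\geq0.
 \label{Phi}
\end{equation}

To see this, let $\Gamma_{i}$ be the multiple of
$|x|^{1-n/2}Y_{n/2-1}(\sqrt{\mu_{i}}\,|x|)$ whose gradient is
asymptotic to $h_{1}$ at the origin. Here $Y_{n/2-1}$ is the Bessel
function of the second kind. Then $\nabla^{i}\Gamma_{i}$ solves the
equation away from $0$. It satisfies (\ref{Phi}) by the series
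expansion of the Bessel function. Multiply it by a cut-off in
$C_{c}^{\infty}(\Omega)$ equal to $1$ near $0$. Applying
$-\Delta-\mu_{i}$ to the product, away from $0$, leaves an error in
$C_{c}^{\infty}(\Omega\setminus\{0\})$. We obtain $\Phi_{i}$ by
subtracting $(A-\mu_{i})^{-1}$ of this error, which is smooth on
$\overline{\Omega}$.

By (\ref{Phi}), for some $r_{0}>0$,
\begin{equation}
 |\Phi_{i}(x)|\leq C|x|^{-d_{i}}\ \text{ in }\Omega,\qquad
 |\Phi_{1}(x)|\geq\tfrac12|x|^{-d_{1}}\ \text{ for }|x|\leq r_{0}.
 \label{Phi2}
\end{equation}

\step{The solution}
Take smooth functions $\chi_{0},\chi_{1}:\re^{n}\to[0,1]$ with
$\chi_{0}=1$ for $|y|\leq3$ and $\chi_{0}=0$ for $|y|\geq4$, and with
$\chi_{1}=0$ for $|y|\leq1$ and $\chi_{1}=1$ for $|y|\geq2$. Put
$\delta=\delta(t):=e^{-\omega t}$ and $y:=x/\delta$. Define
$u(x,t):=\delta^{-\alpha}U(y,t)$, where
$$U(y,t):=\Big(\chi_{0}(y),\ \chi_{0}(y)y,\
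\chi_{1}(y)\delta^{d_{1}}\Phi_{1}(\delta y),\
\chi_{1}(y)\delta^{d_{2}}\Phi_{2}(\delta y)\Big).$$
The four blocks have $1+n+n+n^{2}=m$ components in total. We work for
$t\geq t_{0}$, with $t_{0}$ large, and translate time at the end. The
function $u$ is smooth and satisfies the boundary condition.

The first block gives
$$\|u(t)\|_{L^{2}}\geq c\delta^{n/2-\alpha}=ce^{-\gamma t},\qquad
\|\nabla u(t)\|_{L^{2}}\geq c\delta^{n/2-1-\alpha}\to+\infty.$$
By (\ref{Phi2}) we have $|U|\leq C(1+|y|)^{1-n}$. Integrating over
$|y|\leq C/\delta$ we get
$\|u(t)\|_{L^{2}}\leq C(1+t)^{1/2}e^{-\gamma t}$. So $u$ has the
required asymptotic behavior.

It remains to verify (\ref{ext}) for the maps $u$ and
$g:=u_{t}-\Delta u$ on $\Omega\times[t_{0},+\infty)$, with $q=p$.
Lemma~\ref{lemma:ext} then provides $\psi:=-F$.

\step{Size of the forcing term}
By (\ref{Phi}), all derivatives in $(y,t)$ of $U-U_{\infty}$,
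including that of order zero, tend to zero as $t\to+\infty$, locally
uniformly in $y$. Here
$$U_{\infty}:=(\chi_{0},\ \chi_{0}y,\ \chi_{1}h_{1},\ \chi_{1}h_{2}).$$
For $|y|\geq4$ we have
$u=(0,0,e^{-\mu_{1}t}\Phi_{1},e^{-\mu_{2}t}\Phi_{2})$, and so $g=0$.
In general $g=\delta^{-\alpha-2}J(y,t)$, where
$$J:=-\Delta_{y}U+\delta^{2}
\left(\omega\alpha U+\omega y\cdot\nabla_{y}U+\partial_{t}U\right).$$
For bounded $y$ and large $t$, the function $J$ and its first
derivatives are bounded. Since $U_{\infty}$ never vanishes and
$\alpha p>2$, we have
\begin{equation}
 |u|\geq c\delta^{-\alpha},\qquad\delta^{-2}\leq C|u|^{p}
 \qquad\text{for }|y|\leq4.
 \label{core}
\end{equation}
Thus $|g|\leq C|u|^{1+p}$ everywhere.

\step{Points with close values}
Consider $z=(x,t)$ and $z'=(x',t')$, with rescaled positions $y$ and
$y'$. In proving the second inequality in (\ref{ext}) we may assume
that $|y|\leq4$, by symmetry and because $g=0$ elsewhere. For any
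fixed $\ep\in(0,1/2)$, we may also assume that
\begin{equation}
 |u(z)-u(z')|\leq\ep|u(z)|.
 \label{close}
\end{equation}
Otherwise $|u(z)|+|u(z')|\leq C|u(z)-u(z')|$, and the bound on $|g|$
suffices. We claim that then $|y'|\leq R$ and $|t-t'|\leq R'$, with
$R\geq4$ and $R'$ independent of the points and of the large number
$t_{0}$.

For $\xi\in\re^{m}$, let $\pi(\xi)$ be the sum of the norms of its
first and last blocks. Since $\pi(U_{\infty})>0$ everywhere, we have
$\pi(u(z))\geq2c_{1}|u(z)|$ for a fixed $c_{1}>0$. Fix $\ep$ so small
that (\ref{close}) implies $\pi(u(z'))\geq c_{1}|u(z')|$.

By (\ref{core}) and (\ref{close}), $|u(z')|\geq1$. As $u\to0$
uniformly for $|x|\geq r_{0}$, this forces $|x'|\leq r_{0}$. If
$|y'|\geq4$, then (\ref{Phi2}) gives
$\pi(u(z'))\leq C|u(z')|/|y'|$. This bounds $|y'|$. It follows that
$|u(z)|$ and $|u(z')|$ are comparable to $\delta(t)^{-\alpha}$ and
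$\delta(t')^{-\alpha}$ respectively. Now (\ref{close}) bounds
$|t-t'|$, and the claim is proved.

\step{Recovering position and time}
The map $(y,\tau)\mapsto e^{\alpha\omega\tau}U_{\infty}(y)$ is an
injective immersion of $\re^{n}\times\re$. Indeed, let
$\xi=(\xi_{1},\xi_{2},\xi_{3},\xi_{4})$ be its value. If
$\xi_{1}\neq0$, then $y=\xi_{2}/\xi_{1}$. If $\xi_{1}=0$, then
$|y|\geq3$, and throughout the region $|y|>2$ we have
$y=\sqrt{n(n-1)}\,\xi_{3}/|\xi_{4}|$. In both cases
$e^{\alpha\omega\tau}=|\xi|/|U_{\infty}(y)|$. These formulas prove
injectivity and give smooth local left inverses.

The map is therefore bi-Lipschitz on the compact convex set
$\{|y|\leq R,\ |\tau|\leq R'\}$. On this set the maps
$e^{\alpha\omega\tau}U(y,t+\tau)$ converge to it in $C^{1}$ as
$t\to+\infty$. So they are uniformly bi-Lipschitz for $t\geq t_{0}$,
if $t_{0}$ is large. Evaluating at $(y,0)$ and $(y',t'-t)$, we find
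$$|u(z)-u(z')|\geq c\delta(t)^{-\alpha}\left(|y-y'|+|t-t'|\right).$$
The bounds on $J$ give
$$|g(z)-g(z')|\leq C\delta(t)^{-\alpha-2}\left(|y-y'|+|t-t'|\right).$$
By (\ref{core}) we conclude that
$|g(z)-g(z')|\leq C|u(z)|^{p}|u(z)-u(z')|$.\qed

\begin{open}
The construction needs several components and $n\geq2$. We do not know
whether a scalar equation of the form (\ref{rd})--(\ref{psi}), with
$H^{1}\subseteq L^{2+2p}$, can have a solution that decays in $L^{2}$
but not in $H^{1}$. We also leave open the case $n=1$, $p>4$ for
systems.
\end{open}

\end{document}
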